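# The sharp nonlocal Hardy inequalities from the law of cosines

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Moroz and Van Schaftingen on the optimal constant and the exact remainders in the combined Stein–Weiss and Hardy inequality. After one change of variables, both nonlocal remainder formulas become the law of cosines for two vectors of equal length. One Gaussian computation evaluates both constants. The proof uses no Fourier transform, principal value, mollification or semigroup, and no equation for a ground state.

## 1. The theorem

Functions are real valued and Borel measurable. Integrals without a stated domain are over $\mathbb R^N$. Throughout,
$$N\ge1,\qquad 0<\alpha<N,\qquad 0\le s\le 2,\qquad s<N .$$
Put
$$A_a=\frac{\Gamma(\frac{N-a}2)}{2^a\pi^{N/2}\,\Gamma(\frac a2)},\qquad 
c_a=2^{-a}\,\frac{\Gamma(\frac{N-a}4)^2}{\Gamma(\frac{N+a}4)^2}.$$
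Then $c_{-a}=1/c_a$ and $c_0=1$. If $N\ge3$, then $c_{-2}=(\frac{N-2}2)^2$. For $0<s<2$ the number $A_{-s}$ is negative.

The two quadratic forms to be compared are
$$Q(\varphi)=A_\alpha\iint\frac{\varphi(x)\,\varphi(y)}{|x|^{\frac{\alpha+s}2}\,|x-y|^{N-\alpha}\,|y|^{\frac{\alpha+s}2}}\,dx\,dy$$
and
$$E_s(\varphi)=\frac{|A_{-s}|}2\iint\frac{|\varphi(x)-\varphi(y)|^2}{|x-y|^{N+s}}\,dx\,dy\qquad(0<s<2).$$
At the endpoints, $E_0(\varphi)=\int\varphi^2$ and $E_2(\varphi)=\int|\nabla\varphi|^2$. The space $\dot H^{s/2}$ is the completion of $C_c^\infty(\mathbb R^N)$ for the norm $E_s^{1/2}$.

The remainders are
$$R_a(f)=\frac{|A_a|}2\iint\frac{|f(x)-f(y)|^2}{|x|^{\frac{N+a}2}\,|x-y|^{N-a}\,|y|^{\frac{N+a}2}}\,dx\,dy\qquad(-2<a<N,\ a\neq0),$$
together with $R_0(f)=0$ and $R_{-2}(f)=\int|\nabla f|^2\,|x|^{2-N}dx$.

**Theorem** (Moroz and Van Schaftingen [8]). *Let $\varphi\in\dot H^{s/2}$ and $f(x)=|x|^{\frac{N-s}2}\varphi(x)$. Then*
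$$c_\alpha c_s\,\bigl(E_s(\varphi)-R_{-s}(f)\bigr)=Q(\varphi)+R_\alpha(f),\tag{1}$$
*and all the integrals converge absolutely. Moreover,*
$$\sup_{\varphi\in\dot H^{s/2},\ E_s(\varphi)\le1}Q(\varphi)=c_\alpha c_s=\frac1{2^{\alpha+s}}\left(\frac{\Gamma(\frac{N-s}4)\,\Gamma(\frac{N-\alpha}4)}{\Gamma(\frac{N+s}4)\,\Gamma(\frac{N+\alpha}4)}\right)^2,\tag{2}$$
*and the supremum is not attained.*

For $0<s<2$ these are Theorems C′ and C of [8], whose constant $\mathcal D_{N,s}$ equals $|A_{-s}|/2$. The case $s=0$ gives Theorems A′ and A of [8], and $s=2$ gives Theorems B′ and B.

## 2. Earlier proofs, and what is new

For $s=0$, the boundedness of $Q$ is due to Stein and Weiss [9] and the optimal constant to Herbst [6]; see also [1]. For $s=2$ the constant is due to Beckner; see [8, Theorem B]. The sharp fractional Hardy inequality is due to Herbst [6] and Yafaev [10].

The proof in [8] first derives a general ground state representation by a double mollification. It then checks that $|x|^{-(N-s)/2}$ solves the relevant nonlocal equation, using the Fourier transform and Riesz's composition formula. Density and cut-off arguments finish the proof.

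The shortest route through the literature that I know is to combine two identities:
$$Q(\varphi)=c_\alpha\int\frac{\varphi^2}{|x|^s}\,dx-R_\alpha(f),\tag{3}$$
$$E_s(\varphi)=c_{-s}\int\frac{\varphi^2}{|x|^s}\,dx+R_{-s}(f).\tag{4}$$
Eliminating the common integral gives (1). Identity (3) is Theorem A′ of [8] applied to $|x|^{-s/2}\varphi$, and it rests on Riesz's formula. The main difficulty lies in (4) for $0<s<2$, which is the ground state representation of Frank, Lieb and Seiringer. I know of four proofs.

- Frank, Lieb and Seiringer [4, Proposition 4.1] prove it on $C_c^\infty(\mathbb R^N\setminus\{0\})$. They use Fourier transforms of powers of $|x|$, a truncation and a limit in the exponent. They credit the case $N=3$, $s=1$ to Loss.
- Frank and Seiringer [5] truncate the kernel, prove a principal value Euler–Lagrange equation, and conclude by density. For the closed form of the constant they refer to the Fourier computation.
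- Beckner [2, Appendix] derives it from the Aronszajn–Smith formula, that is, from the Fourier representation of $E_s$.
- Bogdan, Dyda and Kim [3] prove it on all of $L^2$ without the Fourier transform. They use the stable semigroup, subordination to the Gaussian kernel, and a bound and a small-time limit for the stable heat kernel.

For the fractional Hardy *inequality* alone, Beckner [2, §4] has a much shorter argument. He reduces to radial functions and applies the triangle inequality on the dilation group. This gives the constant as an integral and, as he notes, does not give the remainder estimates.

**What is new.** The theorem is known; the contribution is the proof. It starts from Beckner's idea and adds two observations that I have not found in the literature.

1. If one integrates over rotations as well as dilations, no radial reduction is needed. The triangle inequality can then be replaced by an equality, the law of cosines. This gives (3) and (4) together, directly for every $\varphi\in L^2(|x|^{-s}dx)$. All terms in the proof of (4) are nonnegative, so its nonintegrable kernel needs no regularization.
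2. The same change of variables reduces both constants to one Gaussian computation with a nonnegative integrand. This replaces both Riesz's formula and the computation of $(-\Delta)^{s/2}|x|^{-(N-s)/2}$.

Writing a power of $|x|$ as a mixture of Gaussians is classical [7, Theorem 5.9]. The test functions in Step 5 are the usual slowly varying ones, as in [2, §4].

None of the results cited above is used in the proof. It needs only basic integration theory, the invariant probability measure on $O(N)$, and Euler's Gamma and Beta integrals.

## 3. Proof

In Steps 1–3 we treat two cases at once: $a=\alpha$, and $a=-s$ with $0<s<2$. Fix a unit vector $\theta$ and put
$$\gamma=\frac{N+a}2,\qquad \beta=\frac{N-a}2,\qquad w(z)=|z|^{-\gamma},\qquad d\nu(z)=\frac{|A_a|\,dz}{|\theta-z|^{N-a}}.$$
Note that $0<\beta,\gamma<N$. The density of the measure $w\,d\nu$ is of order
$$|z|^{-\gamma}\ \text{ near }0,\qquad |\theta-z|^{a-N}\ \text{ near }\theta,\qquad |z|^{-N-\beta}\ \text{ near }\infty.\tag{5}$$
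In particular this measure is finite when $a>0$.

### Step 1. A change of variables

Let $G$ be the group of linear maps $g=rO$, where $r>0$ and $O\in O(N)$. Give it the measure $dg=|S^{N-1}|\,\frac{dr}r\,dO$, where $dO$ is the invariant probability measure and $|S^0|=2$.

For $z\ne0$, the point $Oz$ is uniformly distributed on the sphere of radius $|z|$. Polar coordinates therefore give, for $F\ge0$,
$$\int_GF(gz)\,dg=\int F(x)\,\frac{dx}{|x|^N}\qquad\text{for every }z\neq0.\tag{6}$$
In a double integral, first put $x=g\theta$ using (6), and then put $y=gz$. Each substitution contributes a factor $r^N$, and $|x-y|=r|\theta-z|$. Hence
$$|A_a|\iint\frac{F(x,y)}{|x-y|^{N-a}}\,dx\,dy=\int\left(\int_G r^{2\gamma}F(g\theta,gz)\,dg\right)d\nu(z).\tag{7}$$
This holds for $F\ge0$ by Tonelli's theorem, and so also whenever the left side converges absolutely.

### Step 2. The law of cosines

Let $\varphi\in L^2(|x|^{-s}dx)$ and $f=|x|^{\frac{N-s}2}\varphi$. For $z\ne0$ define a function on $G$ by $f_z(g)=f(gz)$. By (6), **all the vectors $f_z\in L^2(G)$ have the same length**:
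$$\|f_z\|^2=\int\frac{f^2}{|x|^N}\,dx=\int\frac{\varphi^2}{|x|^s}\,dx=:M.$$

The product $wf$ equals $|x|^{-\frac{\alpha+s}2}\varphi$ if $a=\alpha$, and equals $\varphi$ if $a=-s$. Since $r^\gamma w(gz)=w(z)$ and $w(\theta)=1$, formula (7) gives
$$\begin{aligned}
Q(\varphi)&=\int w(z)\,\langle f_\theta,f_z\rangle\,d\nu(z)&&(a=\alpha),\\
E_s(\varphi)&=\frac12\int\|f_\theta-w(z)f_z\|^2\,d\nu(z)&&(a=-s),\\
R_a(f)&=\frac12\int w(z)\,\|f_\theta-f_z\|^2\,d\nu(z)&&(\text{both cases}).
\end{aligned}\tag{8}$$
The integral $Q(\varphi)$ converges absolutely, because the first line applied to $|\varphi|$ gives $Q(|\varphi|)\le M\int w\,d\nu<\infty$.

Since $\|f_\theta\|^2=\|f_z\|^2=M$, expanding the squares shows that
$$\langle f_\theta,f_z\rangle=M-\tfrac12\|f_\theta-f_z\|^2,\qquad 
\|f_\theta-\lambda f_z\|^2=(1-\lambda)^2M+\lambda\|f_\theta-f_z\|^2 .$$
Insert these into (8), with $\lambda=w(z)$. We obtain (3) and (4), the latter as an identity in $[0,\infty]$, with $c_a$ replaced by
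$$m_a=\begin{cases}\displaystyle\int w\,d\nu&\text{if }a>0,\\[2ex] \displaystyle\frac12\int(1-w)^2\,d\nu&\text{if }a<0.\end{cases}$$

### Step 3. The constant: $m_a=c_a$

For nonnegative, radially decreasing functions $u$ and $v$, put
$$B(u,v)=|A_a|\iint\frac{dx\,dy}{|x-y|^{N-a}}\times\begin{cases}u(x)\,v(y)&\text{if }a>0,\\ \frac12\bigl(u(x)-u(y)\bigr)\bigl(v(x)-v(y)\bigr)&\text{if }a<0.\end{cases}$$
The integrand is nonnegative in both cases, so Tonelli's theorem justifies every interchange below. Let $h_t(x)=e^{-t|x|^2}$ and $\sigma=\frac12|S^{N-1}|$. We compute $B(h_1,w)$ in two ways.

*Using dilations.* We have
$$\int_Gr^\gamma h_1(gz)\,dg=2\sigma\int_0^\infty r^{\gamma-1}e^{-r^2|z|^2}dr=\sigma\,\Gamma(\tfrac\gamma2)\,w(z).$$
Together with (7) and $r^\gamma w(gz)=w(z)$, this gives in both cases
$$B(h_1,w)=\sigma\,\Gamma(\tfrac\gamma2)\,m_a.\tag{9}$$

*Using translations.* Completing the square gives
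$$\int h_1(x)\,h_t(x+\xi)\,dx=\Bigl(\frac\pi{1+t}\Bigr)^{N/2}e^{-\tau|\xi|^2},\qquad \tau=\frac t{1+t}.$$
In $B(h_1,h_t)$ put $y=x+\xi$ and integrate in $x$ first. Since $A_a$ has the sign of $a$,
$$B(h_1,h_t)=A_a\Bigl(\frac\pi{1+t}\Bigr)^{N/2}\int\frac{e^{-\tau|\xi|^2}-\mathbf 1_{a<0}}{|\xi|^{N-a}}\,d\xi .$$
The last integral equals
$$\sigma\,\tau^{-a/2}\int_0^\infty(e^{-\rho}-\mathbf 1_{a<0})\,\rho^{\frac a2-1}d\rho=\sigma\,\tau^{-a/2}\,\Gamma(\tfrac a2),$$
where for $-2<a<0$ we integrated by parts once. By the definition of $A_a$,
$$B(h_1,h_t)=\sigma\,2^{-a}\,\Gamma(\beta)\,t^{-a/2}(1+t)^{-\beta}.$$
Now $\Gamma(\frac\gamma2)\,w=\int_0^\infty t^{\frac\gamma2-1}h_t\,dt$, and $\gamma-a=\beta$. The Beta integral yields
$$\Gamma(\tfrac\gamma2)\,B(h_1,w)=\sigma\,2^{-a}\,\Gamma(\beta)\int_0^\infty\frac{t^{\frac\beta2-1}}{(1+t)^{\beta}}\,dt=\sigma\,2^{-a}\,\Gamma(\tfrac\beta2)^2 .$$
Comparing with (9), we get $m_a=2^{-a}\,\Gamma(\frac\beta2)^2/\Gamma(\frac\gamma2)^2=c_a$.

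Thus (3) holds for all $\varphi\in L^2(|x|^{-s}dx)$, and so does (4) when $0<s<2$.

### Step 4. The space $\dot H^{s/2}$ and the endpoints

We check that $\dot H^{s/2}\subset L^2(|x|^{-s}dx)$ and that (4) holds on $\dot H^{s/2}$. For $s=0$ there is nothing to prove.

Let $0<s<2$. Since $s<N$, we have $C_c^\infty(\mathbb R^N)\subset L^2(|x|^{-s}dx)$. By (4), an $E_s$-Cauchy sequence $(\varphi_n)$ of test functions converges in $L^2(|x|^{-s}dx)$ to some function $\varphi$. Fatou's lemma, along a subsequence converging almost everywhere, gives $E_s(\varphi-\varphi_n)\to0$. So $\dot H^{s/2}$ is a subspace of $L^2(|x|^{-s}dx)$ with norm $E_s^{1/2}$, and (4) is already proved there.

Let $s=2$, so that $N\ge3$, and put $\kappa=\frac{N-2}2$. Here (4) is the following classical computation. For $\varphi\in C_c^\infty(\mathbb R^N)$, integration by parts along rays gives
$$\int\frac{x\cdot\nabla(\varphi^2)}{|x|^2}\,dx=-2\kappa\int\frac{\varphi^2}{|x|^2}\,dx.$$
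Hence
$$R_{-2}(f)=\int\Bigl|\nabla\varphi+\kappa\frac{x}{|x|^2}\varphi\Bigr|^2dx=E_2(\varphi)-\kappa^2\int\frac{\varphi^2}{|x|^2}\,dx ,$$
and $\kappa^2=c_{-2}$. It follows that along an $E_2$-Cauchy sequence both $\nabla\varphi_n$ and $\varphi_n/|x|$ converge in $L^2$. This gives the inclusion and extends the identity to $\dot H^1$.

In every case, (3) and (4) hold on $\dot H^{s/2}$ with all terms finite. Multiplying (4) by $c_\alpha c_s$ and subtracting (3) proves (1).

### Step 5. Optimality

The remainders are nonnegative, so (1) gives $Q(\varphi)\le c_\alpha c_sE_s(\varphi)$. Equality forces $R_\alpha(f)=0$, so that $f$ is constant almost everywhere. Since $\int f^2|x|^{-N}dx<\infty$, equality holds only for $\varphi=0$.

Choose $\eta\in C_c^\infty(\mathbb R)$ with $|S^{N-1}|\int_{\mathbb R}\eta^2=1$, and put $L=|S^{N-1}|\int_{\mathbb R}(\eta')^2$. For $\varepsilon>0$ take
$$f(x)=\sqrt\varepsilon\;\eta(\varepsilon\log|x|),\qquad \varphi=|x|^{-\frac{N-s}2}f\in C_c^\infty(\mathbb R^N\setminus\{0\}).$$
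Then $M=1$ and $R_{-2}(f)=L\varepsilon^2$. The bound $\|\eta-\eta(\cdot+b)\|_{L^2}\le|b|\,\|\eta'\|_{L^2}$ gives
$$\|f_\theta-f_z\|^2=|S^{N-1}|\int_{\mathbb R}\bigl|\eta(t)-\eta(t+\varepsilon\log|z|)\bigr|^2dt\le L\varepsilon^2\log^2|z|.$$
So by (8), for $a=\alpha$ and for $a=-s\in(-2,0)$,
$$R_a(f)\le\frac{L\varepsilon^2}2\int\log^2|z|\;w(z)\,d\nu(z).$$
This integral is finite by (5), because $\log^2|z|=O(|\theta-z|^2)$ near $\theta$ and $a>-2$.

All the remainders therefore tend to $0$ as $\varepsilon\to0$. By (3) and (4),
$$\frac{Q(\varphi)}{E_s(\varphi)}\longrightarrow\frac{c_\alpha}{c_{-s}}=c_\alpha c_s .$$
This proves (2) and completes the proof of the theorem. $\qquad\blacksquare$

## References

[1] W. Beckner, *Pitt's inequality and the uncertainty principle*, Proc. Amer. Math. Soc. 123 (1995), 1897–1905.

[2] W. Beckner, *Pitt's inequality and the fractional Laplacian: sharp error estimates*, Forum Math. 24 (2012), 177–209. arXiv:math/0701939.

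[3] K. Bogdan, B. Dyda and P. Kim, *Hardy inequalities and non-explosion results for semigroups*, Potential Anal. 44 (2016), 229–247. arXiv:1412.7717.

[4] R. L. Frank, E. H. Lieb and R. Seiringer, *Hardy–Lieb–Thirring inequalities for fractional Schrödinger operators*, J. Amer. Math. Soc. 21 (2008), 925–950. arXiv:math/0610593.

[5] R. L. Frank and R. Seiringer, *Non-linear ground state representations and sharp Hardy inequalities*, J. Funct. Anal. 255 (2008), 3407–3430. arXiv:0803.0503.

[6] I. W. Herbst, *Spectral theory of the operator $(p^2+m^2)^{1/2}-Ze^2/r$*, Comm. Math. Phys. 53 (1977), 285–294.

[7] E. H. Lieb and M. Loss, *Analysis*, 2nd ed., American Mathematical Society, 2001.

[8] V. Moroz and J. Van Schaftingen, *Nonlocal Hardy type inequalities with optimal constants and remainder terms*, Ann. Univ. Buchar. Math. Ser. 3 (LXI) (2012), 187–200. arXiv:1208.6447.

[9] E. M. Stein and G. Weiss, *Fractional integrals on $n$-dimensional Euclidean space*, J. Math. Mech. 7 (1958), 503–514.

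[10] D. Yafaev, *Sharp constants in the Hardy–Rellich inequalities*, J. Funct. Anal. 168 (1999), 121–144.
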